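\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bJ}{\mathbf{J}}

\title{A short proof of global stability for nonlinear wave equations with multi-localized initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anderson and Pasqualotto proved that quasilinear wave systems in $3+1$ dimensions with the null condition have global solutions for small data concentrated near $N$ points, uniformly in the scale of the configuration. We give a short proof of their theorem. It rests on the observation that, for a configuration of diameter $L$, an error whose energy norm is a small multiple of $1/L$ is already perturbative. This is exactly the size of the interaction between different sources, so one ghost weight energy estimate closes the argument. The same estimate covers the case of a single source, and the only nonlinear result we quote is local well-posedness. We also obtain an explicit smallness threshold and use fewer derivatives of the data.
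\end{abstract}

\section{Introduction}

The classical global existence theorems for nonlinear wave equations measure the data with weights that grow away from one center. Two small bumps placed far apart are large in these norms, although their waves have mostly dispersed by the time they meet. Anderson and Pasqualotto \cite{AP} showed that such data nevertheless launch global solutions. In this paper, we reprove their main theorem by a much shorter argument.

\subsection{Formulation of the problem and historical remarks}

\subsubsection{Rough description of the result}

Let $\Box=\p_t^2-\Delta$. We study the system
\begin{equation}\label{eq:main}
\Box\phi+F(d\phi,d^2\phi)=G(d\phi,d\phi),\qquad \phi:[0,\infty)\times\R^3\to\R^M,
\end{equation}
where $F$ and $G$ are null forms with constant coefficients and the principal part is symmetric (Section~\ref{sub:null}). Fix distinct points $p_1,\dots,p_N\in\R^3$, and let $d_\Pi$ be the ratio of their largest and smallest mutual distances.

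\begin{theorem}[Rough version of Theorem~\ref{thm:main}]
Suppose that the data are a sum of $N$ profiles of size $\eps$, decaying like $|x|^{-2}$ and centered at $Rp_1,\dots,Rp_N$. If $\eps\le c/(N\sqrt{d_\Pi})$, then \eqref{eq:main} has a global solution, and $|\p\phi|\le C(1+t)^{-1}$. The constants $c$ and $C$ do not depend on $N$, on the points, or on $R\ge0$.
\end{theorem}

\subsubsection{The classical small data theory}

For one center, global existence under the null condition is due to Klainerman \cite{K86} and Christodoulou \cite{C86}. We use three tools from that theory: Klainerman's vector fields and Sobolev inequality \cite{K85}, John's pointwise estimates by spherical means \cite{J79}, and Alinhac's ghost weight \cite{A01}. Ghost weight proofs of the classical theorem can be found in \cite{A10,HY}, and $L^6$ bounds are used in \cite{S02} to obtain the rate $t^{-4/3}$ that also appears below.

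\subsubsection{The multi-localized theory}

The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{AP}. Intersecting light cones are also analyzed by Anderson and Zbarsky \cite{AZ}, for a different problem with one center.

We take the following ideas from \cite{AP}: subtracting the solutions generated by the individual profiles, commuting with Lorentz fields divided by the scale, and bounding the interaction of two waves by $R^{-1}$. For the last, Anderson and Pasqualotto use bipolar coordinates and the good derivatives of both cones. Our Section~\ref{sec:geometry} is a condensed form of \cite[Sections 5.2, 5.3 and 7.4]{AP}.

The proofs differ in what is done with the bound $R^{-1}$. In \cite{AP}, the pairwise interactions are subtracted as a second iterate. Their pointwise bounds are improved by Sobolev inequalities adapted to the axis through two sources and to a hyperboloidal foliation. The remainder, of size nearly $R^{-3/2}$, is then estimated separately before and after time $R^{20}$. We show that $R^{-1}$ is already enough, which removes all of these steps. We also need neither the decomposition of the data by cutoffs nor the $r^p$ estimates of \cite{AP}, and we use none of its results.

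Our aim is the main theorem, \cite[Theorem 4.1]{AP}. We do not treat the separate large data theorem of that paper, or its finer auxiliary bounds on the second iterate and the remainder.

\subsection{Structure of the paper}

Section~\ref{sec:ideas} explains the argument, and Section~\ref{sec:setup} fixes notation. In Section~\ref{sec:statements}, we state the main theorem and deduce it from two auxiliary theorems. Sections~\ref{sec:geometry} and~\ref{sec:linear} contain four lemmas, and the auxiliary theorems are proved in Sections~\ref{sec:perturb} and~\ref{sec:single}.

\section{Overview of the main ideas}\label{sec:ideas}

Let $L$ be the diameter of the configuration. Write $\phi=\sum_i\phi_i+\psi$, where $\phi_i$ is the solution generated by the $i$-th profile alone. Let $E$ be the energy norm of $\psi$ after commuting with translations and with the Lorentz and scaling fields divided by $L$.

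We treat $\psi$ as one more outgoing wave, whose unit of length is $L$ instead of $1$. Put $\lambda=1+(t+r)/L$ and $\mu=1+|t-r|/L$. The commuting fields control a function on boxes of volume $\lambda^2\mu$. Sobolev embedding on these boxes, starting from $L^2$ and from $L^6$, gives
\[
|\p\psi|\lesssim E\lambda^{-1}\mu^{-1/2},\qquad |\bp\psi|\lesssim E\lambda^{-4/3},
\]
where $\bp$ denotes derivatives tangent to the light cones. The functions $L^{-1}\lambda^{-4/3}$ and $L^{-1}\mu^{-4/3}$ have bounded integrals in $t$ and in $t-r$, respectively. Using the second as a ghost weight, we find that the self-interaction of $\psi$ contributes $LE\cdot E^2$ to the energy identity, with no logarithm. It therefore suffices that $LE$ be small.

The source terms for $\psi$ are null forms in $\phi_i$ and $\phi_j$ with $i\neq j$. An algebraic identity moves a good derivative from $\phi_j$ to the multiplier $\p_t\psi$, where the ghost weights centered at the sources control it. What remains is the spacetime $L^2$ norm of the product of two wave fronts, which is $O(1/R)$. Hence $LE\lesssim \eps^2L/R$, and this is small.

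\section{Setup}\label{sec:setup}

We fix an integer $n\ge4$. All constants, including those implicit in $\lesssim$, depend only on $M$, $F$, $G$ and $n$. We write $\p=(\p_t,\nabla)$, and $|\cdot|$ is the Euclidean norm of an array.

\subsection{Weights and vector fields}

Given a \emph{center} $w\in\R^3$ and a \emph{scale} $\ell\ge1$, put $y=x-w$, $r=|y|$, $\omega=y/r$, and
\[
\lambda=1+\frac{t+r}{\ell},\qquad \mu=1+\frac{|t-r|}{\ell},\qquad \bp g=\nabla g+\omega\,\p_tg .
\]
Note that $\mu\le\lambda$ and $\ell\lambda\ge1+t$. Let $Z$ range over the fields $\p_\alpha$, $\ell^{-1}S$, $\ell^{-1}K_a$ and $\ell^{-1}\Omega_{ab}$, where
\[
S=t\p_t+y\cdot\nabla,\qquad K_a=t\p_a+y_a\p_t,\qquad \Omega_{ab}=y_a\p_b-y_b\p_a .
\]
We denote by $Z^{\le k}g$ the array of all $Z^Ig$ with $|I|\le k$. The commutators $[\p,Z]$ are bounded constant multiples of translations, so $|\p Z^{\le k}g|$ and $|Z^{\le k}\p g|$ are comparable. The identities
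\[
(t\pm r)(\p_t\pm\p_r)=S\pm\omega^aK_a,\qquad (t+r)(\p_a-\omega_a\p_r)=K_a-\omega_a\omega^bK_b+\omega^b\Omega_{ba},
\]
divided by $\ell$, give
\begin{equation}\label{eq:gain}
\mu|\p g|+\lambda|\bp g|\lesssim|Z^{\le1}g| .
\end{equation}

We will use centers $w_0,w_1,\dots,w_N$ with $|w_i-w_0|\le L$, and scales
\[
\ell_0=L\ge1,\qquad \ell_1=\dots=\ell_N=1 .
\]
A subscript $i$ marks objects built from $(w_i,\ell_i)$. Since $|w_i-w_0|\le L$,
\begin{equation}\label{eq:change}
\text{each $Z_0$ is a combination of the fields $Z_i$ with bounded constant coefficients.}
\end{equation}
For $i\ge1$, we describe the $i$-th wave front by the function
\[
a_i=\lambda_i^{-1}\mu_i^{-3/4}=(1+t+r_i)^{-1}(1+|t-r_i|)^{-3/4}.
\]

\subsection{Classical null forms}\label{sub:null}

With repeated indices summed, the nonlinearities are
\[
F(df,d^2g)_A=F^{A,\alpha\beta\gamma}_{BC}\,\p_\alpha f_B\,\p_\beta\p_\gamma g_C,\qquad
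G(df,dg)_A=G^{A,\alpha\beta}_{BC}\,\p_\alpha f_B\,\p_\beta g_C .
\]
The null condition says that $F^{A,\alpha\beta\gamma}_{BC}\xi_\alpha\xi_\beta\xi_\gamma=0$ and $G^{A,\alpha\beta}_{BC}\xi_\alpha\xi_\beta=0$ for all null covectors $\xi$. We symmetrize $F$ in $\beta,\gamma$, and we make the usual hyperbolicity assumption
\begin{equation}\label{eq:sym}
F^{A,\alpha\beta\gamma}_{BC}=F^{C,\alpha\beta\gamma}_{BA}
\end{equation}
(see Remark~\ref{rmk:sym}). For any center, define
\[
Q(f,g)=|\bp f||\p g|+|\p f||\bp g| .
\]
The covector $\xi=d(t-r)=(1,-\omega)$ is null, and
\begin{equation}\label{eq:frame}
dg=\xi\,\p_tg+(0,\bp g),\qquad d^2g=\xi\otimes\xi\,\p_t^2g+O(|\bp\p g|).
\end{equation}
When we insert \eqref{eq:frame} into a null form, the leading term vanishes. Thus
\begin{equation}\label{eq:null}
|G(df,dg)|\lesssim Q(f,g),\qquad |F(df,d^2g)|\lesssim Q(f,\p g).
\end{equation}

Put $\cB(f,g)=G(df,dg)-F(df,d^2g)$, so that \eqref{eq:main} reads $\Box\phi=\cB(\phi,\phi)$. We have $\Box Z=\tilde Z\Box$, where $\tilde Z=Z+2/\ell$ for the scaling field and $\tilde Z=Z$ otherwise. The linear part of $Z$ generates maps that preserve the null cone. Hence $Z$ acts on a null form by the Leibniz rule, up to another null form with bounded coefficients (see \cite[Lemma 6.6.5]{H}). By induction, $\tilde Z^I\cB(f,g)+F(df,d^2Z^Ig)$ is a sum of null forms
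\begin{equation}\label{eq:comm}
G'(dZ^Jf,dZ^Kg),\qquad F'(dZ^Jf,d^2Z^Kg),\qquad |J|+|K|\le|I|,
\end{equation}
where $|K|<|I|$ in the terms of the second kind. Their number and their coefficients are bounded independently of $w$ and $\ell$.

\subsection{The local theory and the initial data}\label{sub:local}

We quote the standard local well-posedness theorem; see \cite{Kato}, \cite[Theorem 6.4.11]{H}, and \cite[Theorem 4.1]{S02}. There is $c_0>0$ such that, for $s\ge10$, data in $H^s\times H^{s-1}$ with $|\p\phi|\le c_0$ have a unique maximal solution on an interval $[0,T_*)$. On compact subintervals, it depends continuously on the data. If $|\p\phi|\le c_0$ and $\p^2\phi$ is bounded on $[0,T_*)\times\R^3$, then $T_*=\infty$. If the data are in $C_c^\infty$, the solution is smooth and has bounded support on compact time intervals; we call such solutions \emph{regular}.

Higher time derivatives at $t=0$ must be computed from the equation. Fix a center, a scale, $k\le n+7$ and a point $x$, and let $\lambda=\lambda(0,x)$. Define
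\[
\bJ g=\big(\lambda^{|\alpha|}\p^\alpha g(0,x)\big)_{1\le|\alpha|\le k+1},
\]
and let $\bJ'g$ be the part of this array with at most one time derivative. The coefficients of $Z$ are affine functions of $(t,y)/\ell$. Hence, at $(0,x)$,
\begin{equation}\label{eq:jet}
|Z^{\le k}g|+\lambda|\p Z^{\le k}g|\lesssim|g|+|\bJ g|,\qquad |\p Z^{\le k}g|\lesssim|\bJ g| .
\end{equation}

\begin{lemma}\label{lem:jet}
Let $\phi,\phi_1,\dots,\phi_N$ be regular solutions such that $\psi=\phi-\sum_i\phi_i$ has zero Cauchy data. If $\sum_i|\bJ'\phi_i|$ is sufficiently small, then
\[
|\bJ\phi_i|\lesssim|\bJ'\phi_i|,\qquad |\bJ\psi|\lesssim\sum_{i\ne j}|\bJ'\phi_i||\bJ'\phi_j| .
\]
\end{lemma}

\begin{proof}
The function $X\mapsto\phi((0,x)+\lambda X)$ solves \eqref{eq:main} with $F/\lambda$ in place of $F$. Solving this equation for the second time derivative and differentiating repeatedly, we get $\bJ\phi=\Theta(\bJ'\phi)$, and likewise for each $\phi_i$. Here $\Theta(0)=0$, and $\Theta$ is bounded in $C^2$ on a fixed ball about $0$, uniformly in $\lambda\ge1$. So $|\Theta(b)|\lesssim|b|$ and $|\Theta(b+b')-\Theta(b)-\Theta(b')|\lesssim|b||b'|$. Apply the second bound while adding the $\bJ'\phi_i$ one at a time.
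\end{proof}

\section{Precise statement of the main theorems}\label{sec:statements}

\subsection{Main theorem}

Given $w_1,\dots,w_N\in\R^3$, set $w_0=w_1$ and
\[
L=1+\max_{i,j}|w_i-w_j|,\qquad \kappa=\frac{L}{1+\min_{1\le i<j\le N}|w_i-w_j|}\qquad(\kappa=1\text{ if }N=1).
\]

\begin{theorem}[Global stability for multi-localized data]\label{thm:main}
There are $c,C>0$ with the following property. For $1\le i\le N$, let $\bar\phi_i^{(0)},\bar\phi_i^{(1)}:\R^3\to\R^M$ satisfy
\begin{equation}\label{eq:data}
|\nabla^k\bar\phi_i^{(0)}|\le\eps(1+|x|)^{-k-2},\qquad |\nabla^k\bar\phi_i^{(1)}|\le\eps(1+|x|)^{-k-3},\qquad 0\le k\le n+8 .
\end{equation}
Assume that $\delta:=N\sqrt\kappa\,\eps\le c$. Then \eqref{eq:main}, with data
\[
(\phi,\p_t\phi)|_{t=0}=\sum_{i=1}^N\big(\bar\phi_i^{(0)},\bar\phi_i^{(1)}\big)(x-w_i),
\]
has a global solution, and for all $t\ge0$
\begin{equation}\label{eq:total}
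\|\p Z_0^{\le n}\phi(t)\|_{L^2}+(1+t)\|\p Z_0^{\le n-2}\phi(t)\|_{L^\infty}\le C\delta .
\end{equation}
More precisely, let $\phi_i$ be the solution whose data are the $i$-th summand, and let $\psi=\phi-\sum_i\phi_i$. Then
\begin{gather}
\|\p Z_i^{\le n+7}\phi_i(t)\|_{L^2}\le C\eps,\qquad |Z_i^{\le n+2}\phi_i|\le C\eps\,a_i,\label{eq:phii}\\
\|\p Z_0^{\le n}\psi(t)\|_{L^2}+\lambda_0\mu_0^{1/2}|\p Z_0^{\le n-2}\psi|+\lambda_0^{4/3}\mu_0^{1/6}|\bp_0Z_0^{\le n-2}\psi|\le C\delta^2/L .\label{eq:psi}
\end{gather}
\end{theorem}

If $w_i=Rp_i$, then $\kappa\le d_\Pi$ for every $R\ge0$. Thus the case $n=11$ gives \cite[Theorem 4.1]{AP}, which assumes bounds on at least $19$ derivatives, with $\eps_0=c/(N\sqrt{d_\Pi})$. The case $n=4$ needs only $12$ derivatives.

\begin{remark}
Along an incoming null ray, $\lambda_0$ is constant. Integrating \eqref{eq:psi} along such a ray from $t=0$, with \eqref{eq:sob} for the initial value, gives $|Z_0^{\le n-2}\psi|\lesssim\delta^2\lambda_0^{-1/2}$. By \eqref{eq:gain}, the good derivatives therefore also decay at the rate $t^{-3/2}$ found in \cite{AP}: we have $|\bp_0Z_0^{\le n-3}\psi|\lesssim\delta^2\lambda_0^{-3/2}$.
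\end{remark}

\begin{remark}\label{rmk:sym}
Condition \eqref{eq:sym} is not displayed in \cite{AP}. The proof there is written for $M=1$, where it is automatic, and the energy estimates need it when $M>1$. It cannot simply be dropped, as even local existence then fails. Indeed, let $m=\operatorname{diag}(1,-1,-1,-1)$ and consider the null form system
\[
\Box\chi=0,\qquad \Box z=-\mathrm{i}\,m^{\alpha\beta}\p_\alpha\chi\,\p_\beta\p_1z
\]
for real $\chi$ and complex $z$. Take data which near the origin equal $(\eps x_1,0)$ for $\chi$ and $(z_0(x_1),0)$ for $z$. Near the origin, Holmgren's theorem shows that $z$ is independent of $x_2,x_3$. Its even extension in $t$ then solves the elliptic equation $\p_t^2z=(1+\mathrm{i}\eps)\p_1^2z$. So no solution exists unless $z_0$ is analytic near $0$.
\end{remark}

\subsection{Statement of the auxiliary theorems}

\begin{theorem}[Perturbations of size $1/L$]\label{thm:perturb}
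There are $c,C>0$ with the following property. Let $N\ge0$, $L\ge1$ and $|w_i-w_0|\le L$. Let $\phi_1,\dots,\phi_N$ be global regular solutions of \eqref{eq:main} with $|Z_i^{\le n+2}\phi_i|\le\eps a_i$. Let $\phi$ be a maximal regular solution, and put $\psi=\phi-\sum_{i=1}^N\phi_i$ and
\[
\cA=\|\p Z_0^{\le n}\psi(0)\|_{L^2}+\sum_{1\le i\ne j\le N}\frac{\eps^2}{1+|w_i-w_j|}.
\]
If $N\eps+L\cA\le c$, then $\phi$ is global, and the left side of \eqref{eq:psi} is at most $C\cA$.
\end{theorem}

\begin{theorem}[Decay for a single source]\label{thm:single}
Suppose that the profile $(\bar\phi_i^{(0)},\bar\phi_i^{(1)})$ lies in $C_c^\infty$ and satisfies \eqref{eq:data}, with $\eps$ sufficiently small. Then $\phi_i$ is global and satisfies \eqref{eq:phii}.
\end{theorem}

The proof of Theorem~\ref{thm:single} uses the case $N=0$ of Theorem~\ref{thm:perturb}.

\subsection{Proof of the main theorem given the auxiliary theorems}

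\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the profiles lie in $C_c^\infty$. Theorem~\ref{thm:single} gives \eqref{eq:phii}. Apply Lemma~\ref{lem:jet} with center $w_0$, scale $L$ and $k=n$. At $t=0$ we have $\lambda_0\le2(1+r_i)$, so $|\bJ'\phi_i|\lesssim\eps(1+r_i)^{-2}$. By \eqref{eq:jet},
\[
|\p Z_0^{\le n}\psi(0,x)|\lesssim\eps^2\sum_{1\le i\ne j\le N}(1+r_i)^{-2}(1+r_j)^{-2}.
\]
Each summand has $L^2$ norm $\lesssim(1+|w_i-w_j|)^{-2}$, because $\max(r_i,r_j)\ge|w_i-w_j|/2$ and $(1+r)^{-2}\in L^2(\R^3)$. Hence Theorem~\ref{thm:perturb} applies, with $C\eps$ in place of $\eps$ and with $\cA\lesssim N^2\eps^2\kappa/L=\delta^2/L$. It gives global existence and \eqref{eq:psi}. Estimate \eqref{eq:total} follows from \eqref{eq:phii}, \eqref{eq:psi}, \eqref{eq:change} and $L\lambda_0\ge1+t$.

For general profiles, we mollify and cut off at a large radius. This gives $C_c^\infty$ profiles which converge in $H^{n+8}\times H^{n+7}$ and satisfy \eqref{eq:data} with $C\eps$ in place of $\eps$. By continuous dependence and Fatou's lemma, the estimates pass to the limiting solutions on their intervals of existence. The continuation criterion then shows that these solutions are global.
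\end{proof}

\section{Geometry of two wave fronts}\label{sec:geometry}

The first lemma exchanges the good derivatives of two cones.

\begin{lemma}\label{lem:exchange}
For any two centers $w_i,w_j$ and any arrays $f,g,g'$,
\begin{align}
|\bp_ig|\,|\p_tf|&\le Q_j(g,f)+|\p g|\,|\bp_if|,\label{eq:ex1}\\
Q_i(g,g')\,|\p_tf|&\le|\p g'|\,Q_i(g,f)+|\p g|\,Q_j(g',f).\label{eq:ex2}
\end{align}
\end{lemma}

\begin{proof}
Since $\bp_i-\bp_j=(\omega_i-\omega_j)\p_t$, we have $|\bp_ig-\bp_jg|\,|\p_tf|=|\p_tg|\,|\bp_if-\bp_jf|$. The triangle inequality gives \eqref{eq:ex1}. For \eqref{eq:ex2}, expand $Q_i(g,g')$ and apply \eqref{eq:ex1} to $g'$.
\end{proof}

The second lemma measures the overlap of two fronts. We recall that, by the law of cosines,
\begin{equation}\label{eq:mean}
\int_{|x'-x|=\tau}H(|x'-w|)\de S(x')=\frac{2\pi\tau}{r}\int_{|\tau-r|}^{\tau+r}\rho H(\rho)\de\rho,\qquad r=|x-w|>0 .
\end{equation}

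\begin{lemma}\label{lem:overlap}
For $i,j\ge1$ and $b=|w_i-w_j|$, we have $\|a_ia_j\|_{L^2([0,\infty)\times\R^3)}\lesssim(1+b)^{-1}$.
\end{lemma}

\begin{proof}
We have $\|a_i(t)\|_{L^2}\lesssim1$ and $a_j\le(1+t)^{-1}$, which settles the case $b\le1$. Let $b>1$. Integrating over spheres about $w_i$ and using \eqref{eq:mean}, we find
\[
\int_{\R^3}a_i^2a_j^2\de x\le\frac{2\pi}{b}\left(\int_0^\infty\frac{\rho\de\rho}{(1+t+\rho)^2(1+|t-\rho|)^{3/2}}\right)^2\lesssim\frac1{b(1+t)^2}.
\]
So the times $t\ge b/4$ contribute $O(b^{-2})$ to the squared norm. If $t\le b/4$, then at each point one of $r_i,r_j$ is at least $b/2$, and the corresponding factor is $O(b^{-7/4})$. The other factor is bounded in $L^2_x$, so these times contribute $O(b\cdot b^{-7/2})$.
\end{proof}

\section{Sobolev and energy inequalities at scale \texorpdfstring{$\ell$}{l}}\label{sec:linear}

In this section, the center and the scale are arbitrary, and functions are smooth with bounded support on compact time intervals.

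\subsection{The Klainerman--Sobolev inequality}

\begin{lemma}\label{lem:sob}
We have
\begin{equation}\label{eq:sob}
(\lambda^2\mu)^{1/6}|g|\lesssim\|Z^{\le1}g(t)\|_{L^6},\qquad (\lambda^2\mu)^{1/2}|g|\lesssim\|Z^{\le2}g(t)\|_{L^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:decay}
\lambda\mu^{1/2}|\p g|+\lambda^{4/3}\mu^{1/6}|\bp g|\lesssim\|\p Z^{\le2}g(t)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$, and let $r,\omega,\lambda,\mu$ denote the values at this point. Note that $\lambda\le\mu+2r/\ell$. We choose a neighborhood $U\subset\R^3$ of $x$ as follows.

If $r\le\ell\mu$, then $\lambda\le3\mu$. Let $U$ be the ball of radius $\mu/2$ about $x$, with coordinates $(x'-x)/\mu$.

If $r>\ell\mu$, then $\lambda\le3r/\ell$ and $\mu<r$. Let
\[
U=\{w+\rho\theta:\ |\rho-r|<\mu/2,\ \theta\in\mathbb S^2,\ \angle(\theta,\omega)<1/\ell\}.
\]
As coordinates we use $(\rho-r)/\mu$ and $\ell$ times the normal coordinates of $\theta$ about $\omega$.

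In both cases, the coordinates range over a fixed ball or cylinder, and the Jacobian is comparable to $|U|\gtrsim\lambda^2\mu$. Since $\ell\ge1$, the weight $\mu$ varies by a bounded factor on $U$. The coordinate derivatives of any $g$ are therefore bounded by a multiple of $\mu|\nabla g|+\ell^{-1}|\Omega g|\lesssim|Z^{\le1}g|$, by \eqref{eq:gain}. The embeddings $W^{1,6}\subset L^\infty$ and $H^1\subset L^6$ on the fixed domain give
\[
|g(t,x)|\lesssim|U|^{-1/6}\|Z^{\le1}g\|_{L^6(U)}\lesssim|U|^{-1/2}\|Z^{\le2}g\|_{L^2(U)},
\]
which proves \eqref{eq:sob}. The first term of \eqref{eq:decay} is bounded by applying the $L^2$ estimate to $\p g$. For the second, \eqref{eq:gain}, the $L^6$ estimate and $\dot H^1(\R^3)\subset L^6(\R^3)$ give
\[
\lambda|\bp g|\lesssim|Z^{\le1}g|\lesssim(\lambda^2\mu)^{-1/6}\|\p Z^{\le2}g(t)\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{The ghost weight estimate}

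Given $\phi$, let $h^{\beta\gamma}$ be the $M\times M$ matrix with entries $F^{A,\alpha\beta\gamma}_{BC}\p_\alpha\phi_B$. It is symmetric by \eqref{eq:sym}. For an array $f$ of $\R^M$-valued functions, put
\begin{align*}
Pf&=\Box f+h^{\beta\gamma}\p_\beta\p_\gamma f=\Box f+F(d\phi,d^2f),\\
\cC[\phi]&=2\p_tf\cdot(\p_\beta h^{\beta\gamma})\p_\gamma f-\p_\beta f\cdot(\p_th^{\beta\gamma})\p_\gamma f,\\
(Df)^2&=\ell^{-1}\lambda^{-4/3}|\p f|^2+\ell^{-1}\mu^{-4/3}|\bp f|^2 .
\end{align*}
The expression $\cC[\phi]$ is linear in $\phi$. By \eqref{eq:frame} and the null condition, for any center,
\begin{equation}\label{eq:C}
|\cC[\phi]|\lesssim Q(\p\phi,f)|\p f|,\qquad |h^{\beta\gamma}\xi_\beta\xi_\gamma|\lesssim|\bp\phi| .
\end{equation}

\begin{lemma}\label{lem:ghost}
If $|\p\phi|$ is sufficiently small on $S_T=[0,T]\times\R^3$, then
\[
\sup_{t\le T}\|\p f(t)\|_{L^2}^2+\|Df\|_{L^2(S_T)}^2\lesssim\|\p f(0)\|_{L^2}^2+\int_{S_T}\Big(|\p_tf||Pf|+|\cC[\phi]|+\frac{|\bp\phi||\p_tf|^2}{\ell\mu^{4/3}}\Big).
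\]
\end{lemma}

\begin{proof}
With $m=\operatorname{diag}(1,-1,-1,-1)$, define a symmetric bilinear form and a current by
\[
\langle X,Y\rangle=X_\beta\cdot(m^{\beta\gamma}+h^{\beta\gamma})Y_\gamma,\qquad
J^\beta=2\p_tf\cdot(m^{\beta\gamma}+h^{\beta\gamma})\p_\gamma f-\delta^\beta_0\langle df,df\rangle .
\]
Then $J^0$ is comparable to $|\p f|^2$, and $\p_\beta J^\beta=2\p_tf\cdot Pf+\cC[\phi]$. Let
\[
q=\int_{-\infty}^{t-r}\ell^{-1}(1+|s|/\ell)^{-4/3}\de s .
\]
We have $0\le q\le6$ and $dq=\ell^{-1}\mu^{-4/3}\xi$, so that
\begin{equation}\label{eq:div}
\p_\beta(e^{-q}J^\beta)+e^{-q}\ell^{-1}\mu^{-4/3}\,\xi_\beta J^\beta=e^{-q}\big(2\p_tf\cdot Pf+\cC[\phi]\big).
\end{equation}
Write $df=X+Y$ with $X=\xi\,\p_tf$ and $Y=(0,\bp f)$. By \eqref{eq:C} and the smallness of $h$,
\[
\xi_\beta J^\beta=2\langle X,X+Y\rangle-\langle X+Y,X+Y\rangle=\langle X,X\rangle-\langle Y,Y\rangle\ge\tfrac12|\bp f|^2-C|\bp\phi||\p_tf|^2 .
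\]
Integrating \eqref{eq:div} over $S_t$ for $t\le T$ bounds the energy and the second term of $(Df)^2$. The first term is bounded by the energy, because $\int_0^\infty\ell^{-1}(1+t/\ell)^{-4/3}\de t=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:perturb}}\label{sec:perturb}

\begin{proof}
We write $\phi_0=\psi$, so that $\phi=\sum_{i=0}^N\phi_i$, and we set
\[
f=Z_0^{\le n}\psi,\qquad g_0=Z_0^{\le n-2}\psi,\qquad g_i=Z_0^{\le n+1}\phi_i\quad(i\ge1).
\]
For $T<T_*$, let
\[
\cE=\sup_{t\le T}\|\p f(t)\|_{L^2}+\max_{0\le i\le N}\|D_if\|_{L^2(S_T)} .
\]
Put $\eta_0=L\cE$, $\eta_i=\eps$ for $i\ge1$, and $\eta=\sum_i\eta_i=L\cE+N\eps$. Both $\cE$ and $\eta$ are continuous in $T$. In Steps 1--3, we work on $S_T$ and assume that $\eta\le c_1$, for a small constant $c_1$.

\medskip
\noindent\textbf{Step 1. Pointwise bounds.} For $i\ge1$, the hypothesis, \eqref{eq:gain} and \eqref{eq:change} give
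\begin{equation}\label{eq:gi}
\mu_i|\p g_i|+\lambda_i|\bp_ig_i|\lesssim\eps a_i .
\end{equation}
For $i=0$, we use \eqref{eq:decay}. For all $0\le i\le N$, we obtain
\[
|\p g_i|\lesssim\eta_i\,\ell_i^{-1}\lambda_i^{-1}\mu_i^{-1/2},\qquad |\bp_ig_i|\lesssim\eta_i\,\ell_i^{-1}\lambda_i^{-4/3}.
\]
Since $\lambda_i^{-1}\mu_i^{-1/2}\le\lambda_i^{-2/3}\mu_i^{-2/3}$, it follows that
\begin{equation}\label{eq:key}
Q_i(g_i,f)|\p f|\lesssim\eta_i(D_if)^2,\qquad 0\le i\le N .
\end{equation}
Since $\ell_i\lambda_i\ge1+t$ and $n-2\ge1$, it also follows that
\begin{equation}\label{eq:small}
|\p\phi|+|\p^2\phi|\lesssim\sum_{i=0}^N|\p g_i|\lesssim\frac{\eta}{1+t}.
\end{equation}
In particular, Lemma~\ref{lem:ghost} applies.

\medskip
\noindent\textbf{Step 2. The commuted equation.} We have $\Box\psi=\sum\cB(\phi_i,\phi_j)$, summed over all pairs $0\le i,j\le N$ except those with $i=j\ge1$. Apply $\tilde Z_0^I$ with $|I|\le n$. The top order terms $-F(d\phi_i,d^2Z_0^I\psi)$ add up to $-F(d\phi,d^2Z_0^I\psi)$, and we move them to the left side to form $PZ_0^I\psi$.

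By \eqref{eq:comm} and \eqref{eq:null}, every other term is bounded by a multiple of $Q(Z_0^{\le p}\phi_i,Z_0^{\le p'}\phi_j)$, for any choice of center. Here $p+p'\le n+1$, and a factor $\psi$ carries at most $n$ fields. If $i=j=0$, then $\min(p,p')\le\lfloor(n+1)/2\rfloor\le n-2$, because $n\ge4$. Therefore
\begin{equation}\label{eq:Pf}
|Pf|\lesssim\sum_{i=0}^NQ_i(g_i,f)+\sum_{1\le i\ne j\le N}Q_i(g_i,g_j).
\end{equation}

\medskip
\noindent\textbf{Step 3. The energy estimate.} We apply Lemma~\ref{lem:ghost} with $(w_k,\ell_k)$, for each $0\le k\le N$. There are three kinds of error terms.

\smallskip
(a) By \eqref{eq:C}, we have $|\cC[\phi]|\le\sum_i|\cC[\phi_i]|\lesssim\sum_iQ_i(g_i,f)|\p f|$. The first sum in \eqref{eq:Pf}, multiplied by $|\p_tf|$, has the same bound. By \eqref{eq:key}, these terms contribute $O(\eta\cE^2)$.

\smallskip
(b) For $i\ge1$, \eqref{eq:gi} gives $|\p g_i|\lesssim\eps a_i$ and $Q_i(g_i,f)\lesssim\eps a_iD_if$. So, by \eqref{eq:ex2},
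\[
Q_i(g_i,g_j)|\p_tf|\lesssim\eps^2a_ia_j(D_if+D_jf),\qquad i,j\ge1 .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:overlap}, the second sum in \eqref{eq:Pf} contributes $O(\cA\cE)$.

\smallskip
(c) For the last term in Lemma~\ref{lem:ghost}, we apply \eqref{eq:ex1} to each $\phi_i$. Using $\ell_k^{-1}\mu_k^{-4/3}\le1$ and \eqref{eq:small}, we get
\[
\frac{|\bp_k\phi||\p_tf|^2}{\ell_k\mu_k^{4/3}}\le\sum_{i=0}^N\Big(Q_i(g_i,f)+|\p g_i|\,D_kf\Big)|\p f|
\lesssim\sum_{i=0}^NQ_i(g_i,f)|\p f|+\frac{\eta\,|\p f|}{1+t}\,D_kf .
\]
The sum was treated in (a). The final term contributes $O(\eta\cE^2)$, since $(1+t)^{-1}\in L^2(0,\infty)$.

\smallskip
Finally, $\|\p f(0)\|_{L^2}^2\le\cA\cE$. Taking the maximum over $k$, we arrive at
\[
\cE^2\le C_1\big(\cA\cE+\eta\cE^2\big),
\]
where we may take $C_1\ge1$. If $c_1\le1/(2C_1)$, this implies $\cE\le2C_1\cA$.

\medskip
\noindent\textbf{Step 4. Closing the argument.} Choose $c=c_1/(4C_1)$. At $T=0$, we have $\eta\le N\eps+L\cA\le c$. Whenever $\eta\le c_1$, Step 3 improves this to $\eta\le2C_1(N\eps+L\cA)\le c_1/2$. By continuity, $\eta\le c_1$ and $\cE\le2C_1\cA$ for all $T<T_*$. Now \eqref{eq:small} and the continuation criterion give $T_*=\infty$, and \eqref{eq:decay} gives the pointwise bounds.
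\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

\begin{proof}
We drop the index $i$, and we use the center $w_i$ and the scale $1$ throughout.

\medskip
\noindent\textbf{Step 1. Global existence.} By Lemma~\ref{lem:jet} with $N=1$ and $k=n+7$, and by \eqref{eq:jet},
\begin{equation}\label{eq:init}
|Z^{\le n+7}\phi|+(1+r)|\p Z^{\le n+7}\phi|\lesssim\eps(1+r)^{-2}\qquad\text{at }t=0 .
\end{equation}
We apply Theorem~\ref{thm:perturb} with $N=0$, $L=1$, and $n+7$ in place of $n$. It shows that $\phi$ is global, that the energy bound in \eqref{eq:phii} holds, and that
\[
|\p Z^{\le n+5}\phi|\lesssim\eps\lambda^{-1}\mu^{-1/2},\qquad |\bp Z^{\le n+5}\phi|\lesssim\eps\lambda^{-4/3}\mu^{-1/6}.
\]
Moreover, \eqref{eq:comm}, \eqref{eq:null} and \eqref{eq:gain} give
\begin{equation}\label{eq:box}
|\Box Z^{\le k}\phi|\lesssim|\bp Z^{\le k+1}\phi|\,|\p Z^{\le k+1}\phi|\lesssim\lambda^{-1}\mu^{-1}|Z^{\le k+2}\phi|^2 .
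\end{equation}

\medskip
\noindent\textbf{Step 2. Spherical means.} Let $g=Z^{\le k}\phi$ with $k\le n+4$, and suppose that $|\Box g|\lesssim\eps H(t,r)$. We claim that
\begin{equation}\label{eq:john}
|g|\lesssim\eps\lambda^{-2}+\frac\eps r\int_{|t-r|}^{t+r}W(\sigma)\de\sigma,\qquad W(\sigma)=(1+\sigma)^{-2}+\int_0^\sigma\rho H(\sigma-\rho,\rho)\de\rho .
\end{equation}
Indeed, by Kirchhoff's formula, \eqref{eq:init} and \eqref{eq:mean}, the free part of $g$ is bounded by a multiple of
\[
\frac{\eps}{rt}\int_{|t-r|}^{t+r}\frac{\sigma\de\sigma}{(1+\sigma)^2}+\frac\eps r\int_{|t-r|}^{t+r}\frac{\de\sigma}{(1+\sigma)^2}.
\]
If $t\ge r/2$, then $\sigma\le3t$, and the first term is at most three times the second. If $t<r/2$, the first term is $O(\eps\lambda^{-2})$. The Duhamel part is bounded by a multiple of
\[
\frac\eps r\int_0^t\int_{|t-s-r|}^{t-s+r}\rho H(s,\rho)\de\rho\de s .
\]
On this region, $\sigma=s+\rho$ lies between $|t-r|$ and $t+r$. This proves \eqref{eq:john}.

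We will also use that, for $0<\theta\le1$,
\begin{equation}\label{eq:elem}
\frac1r\int_{|t-r|}^{t+r}\frac{\de\sigma}{(1+\sigma)^{1+\theta}}=\frac{1-(\mu/\lambda)^\theta}{\theta r\mu^\theta}\le\frac{\lambda-\mu}{\theta r\lambda\mu^\theta}\le\frac{2}{\theta\lambda\mu^\theta}.
\end{equation}

\medskip
\noindent\textbf{Step 3. Decay away from the cone.} We use \eqref{eq:john} twice. At the point $(\sigma-\rho,\rho)$ in the definition of $W$, the weights $\lambda$ and $\mu$ equal $1+\sigma$ and $1+|\sigma-2\rho|$.

For $k=n+4$, Step 1 allows us to take $H=\lambda^{-7/3}\mu^{-2/3}$. Then
\[
W(\sigma)\lesssim(1+\sigma)^{-1}\le(1+t+r)^{1/8}(1+\sigma)^{-9/8}\qquad\text{for }\sigma\le t+r,
\]
and \eqref{eq:elem} gives $|Z^{\le n+4}\phi|\lesssim\eps\lambda^{-7/8}\mu^{-1/8}$.

For $k=n+2$, this bound and \eqref{eq:box} allow us to take $H=\lambda^{-11/4}\mu^{-5/4}$. Then $W(\sigma)\lesssim(1+\sigma)^{-7/4}$, and \eqref{eq:elem} gives $|Z^{\le n+2}\phi|\lesssim\eps\lambda^{-1}\mu^{-3/4}$. This is the pointwise bound in \eqref{eq:phii}.
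\end{proof}

\end{document}
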